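# A short proof of the Bertoin–Goldschmidt theorem on the genealogy of Yule processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin and Goldschmidt proved that the genealogy of a Yule process, conditioned on its terminal population, is a time-changed Dirichlet fragmentation. We give a short proof that runs in the opposite direction. Start the fragmentation from a gamma-distributed mass. On a logarithmic clock its fragments have independent exponential lifetimes, so they form a Yule tree. By the law of large numbers, their masses are the terminal populations of this tree. The same construction proves the continuous-state version of the theorem and both fragmentation–coagulation dualities of the original paper.

## 1. The theorem

Fix an integer $k\ge1$ and put
$$\alpha=1/k,\qquad \tau(s)=\alpha\log(1+ks).$$
We write $\mathrm{Gamma}(a)$ for the gamma law with shape $a$ and rate $1$.

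**The Yule tree.** Individuals are finite words $u$ over $\{1,\dots,k+1\}$, with independent $\mathrm{Exp}(1)$ lifetimes. The empty word $\varnothing$ is born at time $0$. When $u$ dies it is replaced by its children $ui$, $1\le i\le k+1$. The *family* of $u$ consists of $u$ and its descendants, and $Y_u(t)$ is the number of its members alive at time $t$. The *terminal populations* are
$$W_u=\lim_{t\to\infty}e^{-kt}Y_u(t),\qquad W=W_\varnothing .$$
The *genealogical process* $G(t)$ lists the $W_u$ of the individuals alive at time $t$, in lexicographic order.

**The fragmentation chain.** Let $X(0)=(1)$. Given $X(n)=x$, pick an index $i$ with probability $x_i$. To get $X(n+1)$, replace $x_i$ in place by $x_i\eta_1,\dots,x_i\eta_{k+1}$, where $\eta$ is an independent Dirichlet vector with law $\mathrm{Dir}(\alpha,\dots,\alpha)$. Let $N$ be a rate-one Poisson process independent of $X$.

**Theorem 1** (Bertoin–Goldschmidt). *The limits $W_u$ exist almost surely, and $\alpha W\sim\mathrm{Gamma}(\alpha)$. For each $w>0$, the process $(G(\tau(s)))_{s\ge0}$ conditioned on $W=w$ has the law of $(wX(N_{ws}))_{s\ge0}$.*

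This is Theorem 4 of [3], together with the limit law in its Lemma 3. We use the numbering of the arXiv version.

### Previous work

The proof in [3] has three stages.

1. It obtains $W$ as a martingale limit, and finds its law by solving the nonlinear backward equation for a generating function and passing to the limit.
2. It finds the law of the first split given $W$ by a change of variables in a $(k+2)$-dimensional density.
3. It appeals to the branching property to iterate this description under the conditioning.

For $k=1$, [3] also gives a derivation from Brownian excursions. I know of no other proof of the full statement in the literature, but parts of it have other proofs.

- **Birth times.** For $k=1$, their conditional Poisson structure is Kendall's theorem [9]; see also Neuts and Resnick [11]. Curien [5, §11.2.2] derives the law of $W$ from the jump times.
- **Proportions.** For $k=1$, Chauvin, Klein, Marckert and Rouault [4, §2.4] deduce from the exponential law of $W$ that the ratios $W_{ui}/W_u$ are uniform and independent along branches.
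- **Discrete time.** Growing random trees are identified with fragmentation trees by Dong, Goldschmidt and Martin [6, §§5–6], Albenque and Marckert [1, §5.1], and Janson [8]. The arguments of [6] and [8] use the Chinese restaurant process and exchangeable partitions. To reach Theorem 1 this way, one still needs a Kendall-type theorem for the birth times.

### What is new

The theorem is known, and the contribution is the proof. We build the Yule tree from the fragmentation by one substitution, which leads to the recursion (2) below. The resulting one-step identity is the first-split identity of [3] read backwards, and this reversal removes all three stages above.

1. The existence and the law of $W$ are conclusions, so no martingale, generating function or differential equation is needed.
2. The one-step identity is immediate from the gamma construction of the Dirichlet law, so no joint density is computed.
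3. The iteration is an induction on independent variables, with no conditioning on a limit.

No urn theorem or exchangeability is used either. The tree construction of a fragmentation is standard [2, Chapter 1], and split proportions are recovered by the law of large numbers in [8].

Section 2 is the whole proof of Theorem 1. Sections 3 and 4 obtain the companion results of [3] from the same construction.

## 2. Proof of Theorem 1

We use the law of large numbers for a Poisson process and two textbook facts.

**(A) Gamma and Dirichlet.** A random vector has independent $\mathrm{Gamma}(a_i)$ coordinates if and only if its sum is $\mathrm{Gamma}(\sum a_i)$, its vector of proportions is $\mathrm{Dir}(a_1,\dots,a_r)$, and the two are independent.

**(B) Competing clocks.** Take independent exponential clocks whose rates $x_i$ have finite sum $w$. The first rings after an exponential time of rate $w$. Independently of that time, it is clock $i$ with probability $x_i/w$. The other clocks then start afresh.

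### Step 1. Build the fragmentation

Take a mass $M_\varnothing$ with $\alpha M_\varnothing\sim\mathrm{Gamma}(\alpha)$. For each word $u$ take $E_u\sim\mathrm{Exp}(1)$ and $\eta_u\sim\mathrm{Dir}(\alpha,\dots,\alpha)$. All these variables are independent. Fragment $u$ has mass $M_u$ and is present during $[b_u,d_u)$, where $b_\varnothing=0$ and
$$d_u=b_u+E_u/M_u,\qquad b_{ui}=d_u,\qquad M_{ui}=M_u\,\eta_{u,i}.\tag{1}$$
Let $F(s)$ list the masses present at time $s$, in lexicographic order.

Each fragment splits at a rate equal to its mass, and mass is conserved. Given $M_\varnothing=w$, fact (B) therefore shows that the splits occur at the times of a Poisson process of rate $w$. It also shows that, independently of these times, each split picks a fragment with probability proportional to its mass. Thus, given $M_\varnothing=w$, the process $F$ has the law of $(wX(N_{ws}))_{s\ge0}$.

For the same reason, given $(b_u,M_u)$, the splits in the family of $u$ form a Poisson process of rate $M_u$ on $[b_u,\infty)$.

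### Step 2. On the clock $\tau$, the fragments form a Yule tree

Let $L_u=\tau(d_u)-\tau(b_u)$ be the lifetime of $u$ on this clock, and put
$$A_u=(\alpha+b_u)M_u .$$
By (1) we have $(\alpha+d_u)M_u=A_u+E_u$. Hence
$$e^{-L_u}=\Big(\frac{A_u}{A_u+E_u}\Big)^{\alpha},\qquad A_{ui}=(A_u+E_u)\,\eta_{u,i}.\tag{2}$$

The variables $A_u,E_u,\eta_u$ are independent. Suppose that $A_u\sim\mathrm{Gamma}(\alpha)$. By (A), the ratio in (2) is $\mathrm{Beta}(\alpha,1)$ and is independent of $A_u+E_u\sim\mathrm{Gamma}(\alpha+1)$. The ratio has distribution function $x^\alpha$, so $e^{-L_u}$ is uniform. Since $\alpha+1=(k+1)\alpha$, a second use of (A) gives:

> $L_u$ is $\mathrm{Exp}(1)$, each $A_{ui}$ is again $\mathrm{Gamma}(\alpha)$, and these $k+2$ variables are independent.

It follows by induction on $n$ that the $L_u$ with $|u|<n$ and the $A_u$ with $|u|=n$ are all independent, with laws $\mathrm{Exp}(1)$ and $\mathrm{Gamma}(\alpha)$ respectively. For $n=0$ this is the choice of $M_\varnothing$. For the inductive step, these variables are independent of the pairs $(E_u,\eta_u)$ with $|u|=n$, so the statement above applies independently to each word of length $n$.

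Thus all the $L_u$ are independent $\mathrm{Exp}(1)$ variables, and they define a Yule tree.

### Step 3. The masses are the terminal populations

Let $n_u(s)$ be the number of splits in the family of $u$ by time $s$. Each split adds $k$ members. By Step 1 and the law of large numbers, for $s\ge b_u$,
$$e^{-k\tau(s)}\,Y_u(\tau(s))=\frac{1+k\,n_u(s)}{1+ks}\ \xrightarrow[s\to\infty]{}\ M_u\qquad\text{a.s.}$$
So, almost surely, $W_u=M_u$ for every $u$. In particular,
$$W=M_\varnothing\qquad\text{and}\qquad G(\tau(s))=F(s)\ \text{ for all }s\ge0 .$$
The pair $(W,G)$ is a measurable function of the lifetimes, so its law is the same for every Yule tree. Step 1 now gives the theorem. $\square$

**Remark (every $w$).** A conditional law is determined only for almost every $w$. The version constructed here is defined for all $w>0$. It is weakly continuous, because the path $s\mapsto wX(N_{ws})$ depends continuously on $w$ in the Skorokhod topology. For every $w>0$ it is therefore the limit, as $\varepsilon\downarrow0$, of the laws conditioned on $|W-w|<\varepsilon$.

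**Remark (a picture of (2)).** A cell is born with size $A_u$ and grows exponentially at rate $k$. It divides once it has added the amount $E_u$. This is an "adder" model of cell division; see [7]. Adding an exponential raises the gamma shape from $\alpha$ to $(k+1)\alpha$, and dividing into $k+1$ parts restores it.

## 3. The continuous-state Yule process

Here the population is a disjoint union of intervals, which we call *blocks*. It starts as one block of length $a>0$. From its birth, each block of length $c$ reproduces independently at the times of a Poisson process of rate $c$. At each such time a uniform point of the block dies and begets a new block of length $1$. The total length thus jumps from $y$ to $y+1$ at rate $y$, with a uniformly chosen parent, as in [3, §3.2].

For a Borel set $B$ of points alive at time $t$, put
$$\mu_t(B)=\lim_{r\to\infty}e^{-r}\cdot\big(\text{total length of the family of $B$ at time $r$}\big).$$
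Let $G(t)$ be the ranked sequence of atoms of $\mu_t$, and let $W$ be the total mass of $\mu_0$. In [3] these are called $G(t,a)$ and $\gamma(a)$.

The chain $X$ now starts from the Poisson–Dirichlet law $\mathrm{PD}(a)$. At each step it splits a size-biased mass in independent $\mathrm{PD}(1)$ proportions and ranks the result.

**Theorem 2** ([3, Theorem 7]). *Almost surely, the limits $\mu_t$ exist and are purely atomic measures, and $W\sim\mathrm{Gamma}(a)$. For each $w>0$, the process $(G(\log(1+s)))_{s\ge0}$ conditioned on $W=w$ has the law of $(wX(N_{ws}))_{s\ge0}$.*

In [3] the proof is left as a variation of the discrete one. We use the marking and mapping theorems for Poisson processes [10], and the following standard analogue of (A) [10, Chapter 9]. Let $\Pi_c$ be the law of the ranked points of a Poisson process on $(0,\infty)$ with intensity $c\,x^{-1}e^{-x}dx$.

**(A′)** A sequence has law $\Pi_c$ if and only if its sum is $\mathrm{Gamma}(c)$, its sequence of proportions is $\mathrm{PD}(c)$, and the two are independent.

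*Proof.* **Step 1.** Run (1) on the nonempty words over $\{1,2,\dots\}$, with $\eta_u\sim\mathrm{PD}(1)$, initial masses $(M_i)_{i\ge1}\sim\Pi_a$, and $b_i=0$. Let $F(s)$ be the ranked masses present at time $s$. By (A′) and (B), given $\sum_iM_i=w$, the process $F$ has the law of $(wX(N_{ws}))_{s\ge0}$. As before, the splits in the family of $u$ are Poisson with rate $M_u$.

**Step 2.** Now take $\tau(s)=\log(1+s)$, $L_u=\tau(d_u)-\tau(b_u)$ and $A_u=(1+b_u)M_u$. Then
$$e^{-L_u}=\frac{A_u}{A_u+E_u},\qquad A_{ui}=(A_u+E_u)\,\eta_{u,i}.$$
Let $J_\varnothing$ be a block of length $a$ born at time $0$. For $u\ne\varnothing$, let $J_u$ be a block of length $1$ born at time $\tau(d_u)$. Choose the parent $p_{ui}$ of $J_{ui}$ independently and uniformly in $J_u$. Thus $J_u$ reproduces at the ages $L_{ui}$, $i\ge1$.

Suppose that $J_u$ has length $c$ and that its sequence $(A_{ui})_i$ has law $\Pi_c$, as is the case for $u=\varnothing$. The pairs $(A_{ui},E_{ui})$ then form a Poisson process on $(0,\infty)^2$ with intensity
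$$c\,x^{-1}e^{-x-y}\,dx\,dy\;=\;c\,dt\cdot e^{-z}dz,$$
where we substituted $z=x+y$ and then $x=ze^{-t}$. So the ages $L_{ui}$ form a Poisson process of rate $c$. Its points carry independent marks $(A_{ui}+E_{ui},\,\eta_{ui},\,p_{ui})$ with law $\mathrm{Exp}(1)\otimes\mathrm{PD}(1)\otimes\mathrm{Uniform}(J_u)$.

Hence $J_u$ reproduces as required. By (A′), its daughter blocks, listed in order of birth, have independent $\Pi_1$ sequences, and these are independent of their birth times and parents. This ordering does not involve the variables $(E,\eta,p)$ of later generations. Induction on generations therefore shows that the blocks form a continuous-state Yule process.

**Step 3.** Almost surely, $n_u(r)/(1+r)\to M_u$ for every $u$, and the total number of splits by time $r$, divided by $1+r$, tends to the total mass. On this event, Scheffé's lemma gives, for every $s$,
$$\sum_{u\text{ present at }s}\Big|\frac{n_u(r)}{1+r}-M_u\Big|\ \xrightarrow[r\to\infty]{}\ 0 .$$
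Let $B$ be a Borel set of points alive at time $\tau(s)$. For $r\ge s$, its family at time $\tau(r)$ has length $|B|+\sum n_u(r)$, where the sum is over the $u$ present at $s$ with $p_u\in B$. Therefore
$$\mu_{\tau(s)}=\sum_{u\text{ present at }s}M_u\,\delta_{p_u}.$$
The points $p_u$ are almost surely distinct. So $G(\tau(s))=F(s)$ for all $s$, and $W=\sum_iM_i\sim\mathrm{Gamma}(a)$. $\square$

## 4. The dualities

Neither proof used the fragmentation–coagulation dualities of [3]. They now follow by looking at the first birth.

**Corollary 3** ([3, Propositions 1 and 2]).

*(a) Let $\xi\sim\mathrm{Dir}(\alpha,\dots,\alpha)$ have $m\ge1$ coordinates, and obtain $\xi'$ from $\xi$ by one step of the chain of Section 1. Then $\xi'\sim\mathrm{Dir}(\alpha,\dots,\alpha)$ with $m+k$ coordinates. Given $\xi'$, one obtains $\xi$ by merging the coordinates $I,\dots,I+k$, with $I$ uniform on $\{1,\dots,m\}$.*

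*(b) Let $\xi\sim\mathrm{PD}(a)$, and obtain $\xi'$ from $\xi$ by one step of the chain of Section 3. Then $\xi'\sim\mathrm{PD}(a+1)$. Given $\xi'$, one obtains $\xi$ by selecting each mass independently with probability $1/(a+1)$, merging the selected masses, and ranking.*

The forward and backward descriptions each determine the law of $(\xi,\xi')$, so these statements are the equivalences asserted in [3].

*Proof.* (a) Run $m$ independent copies of the construction of Section 2 side by side. By (A) and (B), we may take $\xi$ and $\xi'$ to be the normalized masses before and after the first split.

In the Yule forest, the first ancestor to die has a uniform index $I$. Let $T$ be its time of death. Given $(I,T)$, the $m+k$ individuals then alive start independent Yule trees. Their masses are their terminal populations, so they are $e^{-kT}$ times independent copies of $W$. By (A), $\xi'$ has the stated law and is independent of $I$. Merging the children of ancestor $I$ gives $\xi$.

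(b) Take $\xi$ and $\xi'$ in the same way in the construction of Section 3. After the first birth, at Yule time $T$, two blocks of lengths $a$ and $1$ evolve independently and afresh. By Theorem 2 and (A′), their terminal atoms multiplied by $e^T$ are independent, with laws $\Pi_a$ and $\Pi_1$.

By Poisson superposition and colouring [10], the union has law $\Pi_{a+1}$. Given the union, each atom belongs to the new block independently with probability $1/(a+1)$. Normalizing the union gives $\xi'$, and merging the atoms of the new block gives $\xi$. $\square$

## References

1. M. Albenque and J.-F. Marckert, Some families of increasing planar maps, *Electron. J. Probab.* 13 (2008). arXiv:0712.0593.
2. J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press, 2006.
3. J. Bertoin and C. Goldschmidt, Dual random fragmentation and coagulation and an application to the genealogy of Yule processes, in *Mathematics and Computer Science III*, Birkhäuser, 2004. arXiv:math/0408128.
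4. B. Chauvin, T. Klein, J.-F. Marckert and A. Rouault, Martingales and profile of binary search trees, *Electron. J. Probab.* 10 (2005). arXiv:math/0410211.
5. N. Curien, *A random walk among random graphs*. arXiv:2412.19752.
6. R. Dong, C. Goldschmidt and J. B. Martin, Coagulation–fragmentation duality, Poisson–Dirichlet distributions and random recursive trees, *Ann. Appl. Probab.* 16 (2006). arXiv:math/0507591.
7. M. Doumic and M. Hoffmann, Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle. arXiv:2108.13155.
8. S. Janson, Random recursive trees and preferential attachment trees are random split trees, *Combin. Probab. Comput.* 28 (2019). arXiv:1706.05487.
9. D. G. Kendall, Branching processes since 1873, *J. London Math. Soc.* 41 (1966).
10. J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.
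11. M. F. Neuts and S. I. Resnick, On the times of births in a linear birthprocess, *J. Austral. Math. Soc.* 12 (1971).
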